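\documentclass[12pt]{amsart}
\usepackage{euscript,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\EuScript{C}}}
\newcommand{\gG}{{\EuScript{G}}}
\newcommand{\sS}{{\EuScript{S}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Jor}{\operatorname{Jor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\SL}{\operatorname{SL}}
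\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\imag}{{\mathbf i}}

\title[Symplectomorphism groups which are not Jordan]
{Finite groups acting symplectically on $T^{2n}\times S^2$ and the failure of the Jordan property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for any $n\geq 2$ and any product symplectic form the
symplectomorphism group of $T^{2n}\times S^2$ is not Jordan. This answers in
the negative a question of Mundet i Riera, already in dimension six, the lowest
possible. In fact any finite group acting smoothly and effectively on
$T^{2n}\times S^2$ has a subgroup of bounded index which admits an effective
symplectic action.

We also determine which collections of finite groups can act symplectically and
effectively on a single closed symplectic manifold: they are those whose members
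are, up to bounded index, nilpotent of class at most two with a bounded number
of generators. On the positive side, we compute the optimal Jordan constant of
$\Symp(T^2\times S^2,\omega)$ for every $\omega$, and we prove that closed
symplectic manifolds with $b_1\leq 1$ have Jordan symplectomorphism group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This paper is about the restrictions that a symplectic form on a closed manifold
imposes on the finite groups preserving it. The model case is $T^2\times S^2$.
Write $e(t)=\exp(2\pi\imag t)$, and for any integer $q\geq 1$ let $H_q$ be the
set $S^1\times\ZZ_q\times\ZZ_q$ with the product
$$(u,j,l)(u',j',l')=(uu'\,e(jl'/q),\,j+j',\,l+l').$$
The elements with $u^q=1$ form the finite Heisenberg group $\Gamma_q$.
Csik\'os, Pyber and Szab\'o \cite{CPS}, following an idea of Zarhin \cite{Z},
showed that infinitely many of these groups act smoothly and effectively on
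$T^2\times S^2$. Mundet i Riera \cite{M} then proved that, once a symplectic form
on $T^2\times S^2$ is fixed, only finitely many of them can act symplectically.

We will see that this rigidity is lost after multiplying by one more torus. The
simplest instance takes a few lines. Put on $T^4$ the form
$\omega=dx_1\wedge dy_1+dx_2\wedge dy_2$, and let $\sigma$ be the round area form
on $S^2$. The groups of \cite{CPS} act on $T^2\times S^2$ translating the base,
whose coordinates we call $x_1,x_2$, and rotating the fibers. Let them act
trivially on $y_1,y_2$. Averaging $\sigma$ gives an invariant closed form $\eta$
on $T^2\times S^2$. The forms $\eta_t=(1-t)\sigma+t\eta$ are cohomologous, and
they restrict to $\sigma$ on the fibers. Since $\eta_t^2$ is divisible by
$dx_1\wedge dx_2$, we have $\omega\wedge\eta_t^2=0$, so
$$(\omega+\eta_t)^3=3\,\omega^2\wedge\sigma.$$
By Moser's stability the invariant form $\omega+\eta$ is isotopic to
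$\omega+\sigma$. So all these groups act on one and the same symplectic
manifold, $(T^4\times S^2,\omega+\sigma)$.

Our results extend this observation and determine how far it goes. They are best
stated in the language of Jordan groups.

\subsection{Jordan groups}
For any group $\gG$ let $\Jor(\gG)$ be the least $C\leq\infty$ such that each
finite subgroup of $\gG$ has an abelian subgroup of index at most $C$. One says
that $\gG$ is Jordan if $\Jor(\gG)<\infty$. An abelian subgroup of $\Gamma_q$
projects to an isotropic subgroup of $\ZZ_q^2$ for the nondegenerate pairing
$jl'-j'l$, so its index is at least $q$. Hence a Jordan group contains $\Gamma_q$
for only finitely many $q$.

The main theorem of \cite{M} says that $\Symp(T^2\times S^2,\omega)$ is Jordan
for every $\omega$. Mundet i Riera and S\'aez-Calvo \cite[Theorem 1.7]{MSC}
extended this to all closed symplectic $4$-manifolds. For a closed symplectic
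manifold $(X,\omega)$ of any dimension, it is proved in \cite{M3} that
$\Ham(X,\omega)$ is Jordan, that $\Symp(X,\omega)$ is Jordan if $b_1(X)=0$, and
that finite subgroups of $\Symp(X,\omega)$ always have nilpotent subgroups of
class at most two and bounded index. Automorphism groups of compact K\"ahler
manifolds are Jordan too \cite{K}. Whether $\Symp(X,\omega)$ is always Jordan was
left open in \cite{M3} and is asked in \cite[\S 2]{M4}. Our first theorem shows
that it is not. We denote by $\Symp_0$ the identity component.

\begin{theorem}
\label{thm:main}
Let $n\geq 2$ and let $\omega$ be any translation invariant symplectic form on
$T^{2n}$. Let $(Y,\sigma)$ be a closed symplectic manifold with a nontrivial
symplectic action of $\SU(2)$, for example $S^2$. Then
$\Symp_0(T^{2n}\times Y,\omega+\sigma)$ has a subgroup isomorphic to $\Gamma_q$
for every odd $q$. In particular, it is not Jordan.
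\end{theorem}

By the results just quoted, one can neither allow $n=1$ nor replace $\Symp_0$ by
$\Ham$. Together with \cite{MSC} and the case of surfaces (see \cite{M1}), the
theorem settles the question in every dimension.

\begin{corollary}
Let $d\geq 2$ be even. All closed symplectic manifolds of dimension $d$ have
Jordan symplectomorphism group if and only if $d\leq 4$.
\end{corollary}

One would then like to know what should replace the Jordan property. The next
theorem gives a complete answer. The implication (1)$\Rightarrow$(2) comes from
\cite{M3} and \cite{MaS}; the new part is the converse.

\begin{theorem}
\label{thm:families}
For any collection $\cC$ of finite groups the following are equivalent.
\begin{enumerate}
\item There is a closed symplectic manifold on which every group in $\cC$ acts
effectively and symplectically.
\item There are integers $C,r$ such that every group in $\cC$ has a subgroup of
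index at most $C$ which is nilpotent of class at most two and can be generated
by $r$ elements.
\end{enumerate}
Furthermore, for any $r\geq 2$ there is some $N$ such that every finite nilpotent
group of class at most two generated by $r$ elements embeds in
$\Symp(T^{2r}\times\CP^N,\omega+\sigma)$. Here $\omega$ is any translation
invariant symplectic form and $\sigma$ is the Fubini--Study form.
\end{theorem}

The last statement is the symplectic version of a theorem of D.~R.~Szab\'o
\cite{Sz} on diffeomorphism groups.

On $T^{2n}\times S^2$ we can describe all finite symmetry groups up to bounded
index. By a product form we mean the sum of a translation invariant symplectic
form on $T^{2n}$ and an area form on $S^2$. Every symplectic form on
$T^{2n}\times S^2$ is cohomologous to a product form.

\begin{theorem}
\label{thm:sphere}
Let $n\geq 2$.
\begin{enumerate}
\item For any product form on $T^{2n}\times S^2$ and any even $q$ there is an
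effective symplectic action of $H_q\times T^{2n-2}$.
\item There is a constant $C$, depending only on $n$, such that any finite group
$G\subset\Diff(T^{2n}\times S^2)$ has a subgroup of index at most $C$ which
embeds in $H_q\times T^{2n-2}$ for some even $q$. If $G$ is a $p$-group for a
prime $p>2n+1$, this subgroup can be taken to be $G$.
\end{enumerate}
\end{theorem}

So for $n\geq 2$ the same finite groups act smoothly and symplectically, up to
bounded index. For $n=1$ the situation is governed by the following number. Given
a symplectic form $\omega$ on $T^2\times S^2$, let $\alpha,\beta$ be its integrals
over the factors $T^2$, $S^2$. Let $\lambda(\omega)$ be the largest even integer
strictly below $|2\alpha/\beta|$ if that integer is positive, and let
$\lambda(\omega)=1$ if it is not. Theorems 1.1 and 1.2 in \cite{M} bound
$\Jor(\Symp(T^2\times S^2,\omega))$ by $\max\{144,6\lambda(\omega)\}$ and show that
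the bound is attained if $\lambda(\omega)\geq 24$ (see \cite{LZ} for further
results on these groups). We find the exact value in all cases.

\begin{theorem}
\label{thm:constant}
For any symplectic form $\omega$ on $T^2\times S^2$ we have
$$\Jor(\Symp(T^2\times S^2,\omega))=\max\{72,6\lambda(\omega)\}.$$
\end{theorem}

Our last result concerns the role of the first Betti number.

\begin{theorem}
\label{thm:b1}
If $(X,\omega)$ is a closed symplectic manifold with $b_1(X)\leq 1$, then
$\Jor(\Symp(X,\omega))$ is bounded by a constant depending only on $X$. For every
$b\geq 4$ there is a closed symplectic manifold with $b_1=b$ whose
symplectomorphism group is not Jordan.
\end{theorem}

We do not know whether $\Symp(X,\omega)$ must be Jordan when $b_1(X)$ is $2$ or
$3$.

All our symplectic actions in dimension at least six come from Proposition
\ref{prop:transfer}, which turns fiberwise symplectic actions on $T^k\times Y$
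into symplectic actions on $(T^{2n}\times Y,\omega+\sigma)$ whenever $k\leq n$.
The usual way to make a coupling form nondegenerate is to add a large form from
the base (Thurston's argument, see \cite[Chapter 6]{McS}). This is done in
\cite{M}, and it makes the symplectic form depend on the group. We keep $\omega$
fixed, and let the projection $T^{2n}\to T^k$ depend on the group, choosing it so
that its components almost Poisson commute. When they commute exactly, as in the
example above, this is a compact version of Weinstein's observation \cite{W} that
minimal coupling over a cotangent bundle does not depend on the connection. The
smooth actions to which we apply the proposition are due to \cite{CPS,M2} in the
case of Theorems \ref{thm:main} and \ref{thm:sphere}, and are a variant of those
of \cite{Sz} in the case of Theorem \ref{thm:families}.

The five theorems are proved, in the order stated, in Sections \ref{s:main} to
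\ref{s:b1}.

\subsection{Notation and conventions}
Manifolds, bundles and actions are smooth, and symplectic manifolds are
connected. We write $\ZZ_q=\ZZ/q\ZZ$ and $T^m=\RR^m/\ZZ^m$. Pullbacks by the
projections of a product are omitted from the notation. The fixed point set of an
element or subgroup $S$ of a group acting on $X$ is $X^S$. For Smith theory we
refer to \cite[Chapter III]{B}. We often use that if a finite group acts
effectively on a connected manifold then the stabiliser of any point acts
faithfully on its tangent space. Results of \cite{M,M3,MSC} are numbered as in the
arXiv versions.

\section{Proof of Theorem \ref{thm:main}}
\label{s:main}

\subsection{}
We first deduce the theorem from two results, which are proved in the following
subsections.

Let $(Y,\sigma)$ be any closed symplectic manifold. Denote by $\gG(k,Y)$ the group
of diffeomorphisms of $T^k\times Y$ which fix the de Rham class of $\sigma$ and
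have the form
$$(x,y)\mapsto(x+\tau,c_x(y)),\qquad \tau\in T^k,\quad c_x\in\Symp(Y,\sigma).$$
Let $\gG_0(k,Y)$ consist of the elements that can be joined to the identity by a
smooth path in $\gG(k,Y)$.

\begin{prop}
\label{prop:transfer}
Let $k\leq n$ and let $\omega$ be a translation invariant symplectic form on
$T^{2n}$. Suppose that a compact Lie group $G$ acts effectively on $T^k\times Y$ by
elements of $\gG(k,Y)$. Then $G\times T^{2n-k}$ has an effective symplectic action
on $(T^{2n}\times Y,\omega+\sigma)$. If $G$ is finite and contained in
$\gG_0(k,Y)$, the action can be chosen so that $G$ maps to
$\Symp_0(T^{2n}\times Y,\omega+\sigma)$.
\end{prop}

The second result is the standard description of theta groups.

\begin{lemma}
\label{lemma:theta}
For any $q\geq 1$ there is a Hermitian line bundle $L_q\to T^2$ with
$|\deg L_q|=q$ and a unitary connection on it, with translation invariant
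curvature, such that the group of connection preserving unitary automorphisms of
$L_q$ covering translations is isomorphic to $H_q$. The element $(u,j,l)$ covers
the translation by $(j/q,l/q)$, and $(u,0,0)$ is multiplication by $u$.
\end{lemma}

Now let $Y$ be as in Theorem \ref{thm:main} and let $q$ be odd. The group
$\Gamma_q$ acts on the bundle $P$ of special unitary frames of
$L_q\oplus L_q^{-1}$. Since $\SU(2)$ is simply connected, $P$ is trivial. So
$\Gamma_q$ acts on $P\times_{\SU(2)}Y\simeq T^2\times Y$ by maps of the form
$$(x,y)\mapsto(x+\tau,c(x)\cdot y),\qquad c:T^2\to\SU(2).$$
Any such $c$ is null homotopic, because $\SU(2)$ is $2$-connected, so these maps
belong to $\gG_0(2,Y)$. An element acting trivially on the base has the form
$(u,0,0)$, and it acts on each fiber as a conjugate of
$\operatorname{diag}(u,u^{-1})$. The kernel of the action of $\SU(2)$ on $Y$ is
contained in $\{\pm 1\}$ and $u$ has odd order, so the action of $\Gamma_q$ is
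effective. Theorem \ref{thm:main} follows from Proposition \ref{prop:transfer}
with $k=2$.

\subsection{Almost commuting coordinates on a symplectic torus}
We view $\omega$ as a bilinear form on $\RR^{2n}$. For a linear form $a$ on
$\RR^{2n}$ define $v_a$ by $\omega(v_a,\cdot)=a$. The Poisson bracket of two linear
forms is the number $\{a,b\}=a(v_b)=\omega(v_a,v_b)$.

\begin{lemma}
\label{lemma:basis}
For any $\epsilon>0$ there is a basis $a_1,\dots,a_{2n}$ of $\Hom(\ZZ^{2n},\ZZ)$
such that $|\{a_i,a_j\}|<\epsilon$ for all $i,j\leq n$.
\end{lemma}
\begin{proof}
Suppose that a basis satisfies the inequality for $i,j\leq s$, where $1\leq s<n$;
any basis does for $s=1$. Let $\Lambda$ be the $\ZZ$-span of
$a_{s+1},\dots,a_{2n}$ and consider
$$\Lambda\to\RR^s,\qquad a\mapsto(\{a_1,a\},\dots,\{a_s,a\}).$$
The rank of $\Lambda$ is $2n-s>s$, so this morphism cannot be injective with
discrete image. Hence some nonzero $a\in\Lambda$ satisfies $|\{a_i,a\}|<\epsilon$
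for all $i\leq s$. Dividing by a positive integer we may assume that $a$ is
primitive. Replacing $a_{s+1},\dots,a_{2n}$ by a basis of $\Lambda$ that starts
with $a$, we obtain the inequality for $i,j\leq s+1$.
\end{proof}

Fix a Riemannian metric on $T^k\times Y$. For $R>0$ let $\sS_R$ be the set of
closed $2$-forms on $T^k\times Y$ which are cohomologous to $\sigma$, restrict to
$\sigma$ on each fiber $\{x\}\times Y$, and have norm at most $R$ at each point.
This is a convex set.

\begin{lemma}
\label{lemma:nondegenerate}
For any $R$ there is some $\epsilon>0$ with this property. Suppose that
$a_1,\dots,a_k\in\Hom(\ZZ^{2n},\ZZ)$ satisfy $|\{a_i,a_j\}|<\epsilon$ for all
$i,j$, and let $a=(a_1,\dots,a_k):T^{2n}\to T^k$. Then for every $\eta\in\sS_R$
$$\Omega(\eta):=\omega+(a\times\Id_Y)^*\eta$$
is a symplectic form on $T^{2n}\times Y$.
\end{lemma}
\begin{proof}
The form is closed, so we only have to check that it is nondegenerate at each
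point $(t,y)$. Consider $\eta$ at $(a(t),y)$, as a bilinear form on
$\RR^k\oplus T_yY$. Its restriction to $T_yY$ is $\sigma$, so the
$\eta$-orthogonal of $T_yY$ is the graph of a linear map $\theta:\RR^k\to T_yY$.
Define
$$\beta(w,w')=\eta((w,\theta w),(w',\theta w')),\qquad w,w'\in\RR^k.$$
Since $Y$ is compact and $|\eta|\leq R$, the norm of $\theta$ and the entries
$\beta_{ij}$ of $\beta$ are bounded in absolute value by a number $R'>0$ which
does not depend on $\eta$, $a$, $t$ or $y$. Take $\epsilon<(k^2R')^{-1}$.

The graph of $\theta\circ a$ is a complement of $T_yY$ in $\RR^{2n}\oplus T_yY$,
and it is $\Omega(\eta)$-orthogonal to $T_yY$. The restriction of $\Omega(\eta)$
to this graph is identified with the form $\omega+a^*\beta$ on $\RR^{2n}$. Suppose
that $v$ is in the kernel of the latter. Then
$\omega(v,\cdot)=-\sum_{i,j}\beta_{ij}a_i(v)a_j$, that is,
\begin{equation}
\label{eq:kernel}
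v=-\sum_{i,j}\beta_{ij}\,a_i(v)\,v_{a_j}.
\end{equation}
Applying $a_1,\dots,a_k$ to both sides gives
$\max_i|a_i(v)|\leq k^2R'\epsilon\max_i|a_i(v)|$. So all $a_i(v)$ vanish, and
$v=0$ by (\ref{eq:kernel}).
\end{proof}

\subsection{Proof of Proposition \ref{prop:transfer}}
Let $\eta$ be the average of $g^*\sigma$ over $g\in G$. It is $G$-invariant, and
we may choose $R$ so that $\sigma,\eta\in\sS_R$. If $G$ is finite and contained in
$\gG_0(k,Y)$, choose also for each $g\in G$ a smooth path $(g_s)_{s\in[0,1]}$ in
$\gG(k,Y)$ from the identity to $g$, and enlarge $R$ so that $\sS_R$ contains all
the forms $g_s^*\eta$.

Take $\epsilon$ as in Lemma \ref{lemma:nondegenerate}, and then a basis
$a_1,\dots,a_{2n}$ as in Lemma \ref{lemma:basis}. The basis gives an isomorphism
$T^{2n}\simeq T^k\times T^{2n-k}$ whose first component is $a=(a_1,\dots,a_k)$, and
hence an identification
$$T^{2n}\times Y\simeq(T^k\times Y)\times T^{2n-k}.$$
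For $g\in\gG(k,Y)$ let $\wh g=g\times\Id$. This diffeomorphism covers a
translation of $T^{2n}$, so it preserves the pullback of $\omega$, and therefore
$$\wh g^{\,*}\Omega(\eta)=\Omega(g^*\eta).$$
Letting $T^{2n-k}$ act on itself by translations, we obtain an effective action of
$G\times T^{2n-k}$ which preserves $\Omega(\eta)$.

Since $k\leq n$, Lemma \ref{lemma:nondegenerate} applies to $a$. So for any
$\eta_0,\eta_1\in\sS_R$ the segment from $\Omega(\eta_0)$ to $\Omega(\eta_1)$
consists of cohomologous symplectic forms. Apply Moser's argument
\cite[\S 3.2]{McS} to this segment, using the coexact primitive of
$\Omega(\eta_1)-\Omega(\eta_0)$ with respect to a fixed metric. We get a
diffeomorphism $\Phi(\eta_0,\eta_1)$, varying smoothly in smooth families, such
that
$$\Phi(\eta_0,\eta_1)^*\Omega(\eta_1)=\Omega(\eta_0),\qquad
\Phi(\eta_0,\eta_0)=\Id.$$
Conjugating our action by $\Phi(\sigma,\eta)$ gives an action which preserves
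$\Omega(\sigma)=\omega+\sigma$. For the last statement, note that
$\wh g_s\circ\Phi(\eta,g_s^*\eta)$ preserves $\Omega(\eta)$ for every $s$. It is the
identity for $s=0$, and it is $\wh g$ for $s=1$ because $g^*\eta=\eta$. \qed

\subsection{Proof of Lemma \ref{lemma:theta}}
Endow $\RR^2\times\CC\to\RR^2$ with the connection $d+2\pi\imag q\,y\,dx$. It is
preserved by the maps
$$A_s(x,y,v)=(x+s,y,v),\qquad B_t(x,y,v)=(x,y+t,e(-qtx)v),$$
which satisfy $A_sB_t=e(qst)B_tA_s$. In particular $A_1$ and $B_1$ commute. Let
$L_q$ be the quotient by the group that they generate. The curvature is
$2\pi\imag q\,dy\wedge dx$, so $|\deg L_q|=q$. Any connection preserving unitary
lift of a translation of $\RR^2$ has the form $uB_tA_s$ with $u\in S^1$. It
descends to $L_q$ if and only if it commutes with $A_1$ and $B_1$, which means that
$qs,qt\in\ZZ$. The isomorphism is $(u,j,l)\mapsto uB_{l/q}A_{j/q}$. \qed

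\section{Proof of Theorem \ref{thm:families}}
\label{s:families}

We need actions of nilpotent groups on a trivial vector bundle of bounded rank
over a torus. The method of building them from line bundles, by means of
$K$-theory and Waring's problem, is that of \cite{M2,Sz}. We give a short version
which works over $T^r$.

\subsection{Equivariant line bundles}
Let $G$ be a finite nilpotent group of class at most two generated by $r\geq 2$
elements. Then $D=[G,G]$ is central, and it is generated by the $\rho=r(r-1)/2$
commutators of the generators. Identify $A=G/D$ with a subgroup of $T=T^r$, and
let $G$ act on $T$ by translations through the quotient map $\tau:G\to A$.

\begin{lemma}
\label{lemma:line}
For any character $\chi:D\to S^1$ there is a $G$-equivariant Hermitian line bundle
over $T$ on whose fibers $D$ acts through $\chi$.
\end{lemma}
\begin{proof}
The preimage $\Lambda\subset\RR^r$ of $A$ is a lattice. Let
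$\lambda_1,\dots,\lambda_r$ be a basis of it, and let $t_1,\dots,t_r$ be the dual
coordinates on $\RR^r$. The group
$$\wt G=\{(g,\lambda)\in G\times\Lambda\mid\tau(g)=\lambda\bmod\ZZ^r\}$$
is a central extension of $\Lambda$ by $D$. Choose lifts $g_i\in\wt G$ of
$\lambda_i$, and for $i<j$ let $d_{ij}=g_ig_jg_i^{-1}g_j^{-1}\in D$. Each element
of $\wt G$ is uniquely of the form $d\,g_1^{m_1}\cdots g_r^{m_r}$ with $d\in D$.
So $\wt G$ is obtained from $D$ by adjoining generators $g_i$ which commute with
$D$ and are subject only to the relations $g_ig_j=d_{ij}g_jg_i$. Write
$\chi(d_{ij})=e(\theta_{ij})$ with $\theta_{ij}\in\RR$, and define on
$\RR^r\times\CC$
$$d\cdot(t,v)=(t,\chi(d)v),\qquad
g_j\cdot(t,v)=\Big(t+\lambda_j,\,e\Big(-\sum_{i<j}\theta_{ij}t_i\Big)v\Big).$$
These maps satisfy the relations, so they define an action of $\wt G$. The kernel
$\{1\}\times\ZZ^r$ of $\wt G\to G$ acts on $\RR^r$ by integer translations, and
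the quotient of $\RR^r\times\CC$ by it is the required bundle.
\end{proof}

\subsection{A trivial bundle of bounded rank}

\begin{lemma}
\label{lemma:waring}
There is an integer $\ell$, depending only on $r$, such that for any $M\geq 1$
there are nonnegative integers $w_1=1,w_2,\dots,w_\ell$ satisfying
$\sum_j\binom{w_j}{i}\equiv 0\pmod M$ for $1\leq i\leq r$.
\end{lemma}
\begin{proof}
By Hilbert's solution of Waring's problem \cite{H} there is some $s$ such that,
for each $1\leq i\leq r$, every nonnegative integer is a sum of $s$ $i$-th powers
of nonnegative integers. Applying this to $r!M-1$ we get a list $S_i$ of $s+1$
numbers, the first of which is $1$, whose $i$-th powers add up to $r!M$. Let the
$w_j$ be the $\ell=(s+1)^r$ products obtained by taking one entry from each list.
The sum $\sum_jw_j^i$ is the product of the corresponding sums for
$S_1,\dots,S_r$, so it is divisible by $r!M$ for $1\leq i\leq r$. To conclude,
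note that $i!\binom{w}{i}$ is a polynomial in $w$ of degree $i$ with integer
coefficients and no constant term.
\end{proof}

\begin{prop}
\label{prop:projective}
Let $N=\rho\ell+r-1$. The group $G$ acts effectively on $T^r\times\CP^N$ by
elements of $\gG(r,\CP^N)$.
\end{prop}
\begin{proof}
Choose $\rho$ characters of $D$ whose kernels have trivial intersection, and let
$V_1,\dots,V_\rho$ be the line bundles given by Lemma \ref{lemma:line}. The
covering $\pi:T\to T/A$ induces an isomorphism in rational cohomology. By the
Chern character, the cokernel of the map $\pi^*:\wt K(T/A)\to\wt K(T)$ in reduced
complex $K$-theory is finite. Let $M$ be its order, take $w_1,\dots,w_\ell$ as in
Lemma \ref{lemma:waring}, and define
$$E_0=\bigoplus_{s=1}^{\rho}\bigoplus_{j=1}^{\ell}V_s^{\otimes w_j}.$$
Since $T$ has dimension $r$, we have $([V_s]-1)^{r+1}=0$ in $K(T)$. Hence
$$[E_0]-\rho\ell=\sum_{s=1}^{\rho}\sum_{i=1}^r
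\Big(\sum_j\binom{w_j}{i}\Big)([V_s]-1)^i\in M\wt K(T)\subseteq\pi^*\wt K(T/A).$$
On a connected $r$-dimensional finite complex, any reduced $K$-theory class has
the form $[W]-r$ for a bundle $W$ of rank $r$, and any stably trivial bundle of
rank at least $r$ is trivial \cite[Chapter 9]{Hu}. So there is a Hermitian bundle
$W\to T/A$ of rank $r$ such that $E=E_0\oplus\pi^*W$ is trivial of rank $N+1$.

The group $G$ acts unitarily on $E$, with $D$ acting trivially on $\pi^*W$. A
unitary trivialisation of $E$ gives an action on $\PP(E)\simeq T\times\CP^N$ which
covers translations and is projective unitary on the fibers. It lifts to the
tautological line bundle, whose real Chern class is a nonzero multiple of
$[\sigma]$. So $G$ acts by elements of $\gG(r,\CP^N)$. An element acting trivially
on $\PP(E)$ lies in $D$ and acts by a scalar on each fiber of $E$. The scalar is
$1$ because of the summand $\pi^*W$. As each $V_s$ is also a summand, the element
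is trivial.
\end{proof}

\subsection{Completion of the proof}
The last statement of Theorem \ref{thm:families} follows from Proposition
\ref{prop:projective} and from Proposition \ref{prop:transfer} with $k=n=r$.

Assume (2). We may suppose that $r\geq 2$. Let $X_0=T^{2r}\times\CP^N$. Any
$G\in\cC$ has a subgroup $G_0$ of index $m\leq C$ acting effectively and
symplectically on $X_0$. Consider the maps $f:G\to X_0$ such that
$f(hg)=h\cdot f(g)$ for all $h\in G_0$ and $g\in G$, and let $G$ act on them by
$(g\cdot f)(g')=f(g'g)$. Evaluation at coset representatives identifies the space
of such maps with $X_0^m$. Each element of $G$ acts by a permutation of the
factors composed with an element of $G_0^m$, so the action is symplectic. If $g$
acts trivially then $f(g)=f(1)$ for all $f$, which forces $g\in G_0$ and then
$g=1$. Letting $G$ act trivially on $C-m$ further factors, we see that (1) holds
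for the manifold $X_0^C$.

Assume (1). By \cite[Theorem 1.6]{M3}, for any closed symplectic manifold
$(X,\omega)$ there is some $C$ such that every finite subgroup of
$\Symp(X,\omega)$ has a nilpotent subgroup of class at most two and index at most
$C$. So (2) is a consequence of the following known fact.

\begin{lemma}
\label{lemma:generators}
For any closed connected manifold $X$ there is some $r$ such that every finite
group $G\subset\Diff(X)$ which is nilpotent of class at most two can be generated
by $r$ elements.
\end{lemma}
\begin{proof}
By the theorem of Mann and Su \cite{MaS} there is some $s$ such that all finite
abelian subgroups of $\Diff(X)$ can be generated by $s$ elements. A maximal
abelian subgroup $B\subseteq G$ contains $[G,G]$ and is its own centraliser. So
$g\mapsto[g,\cdot\,]$ embeds $G/B$ in the abelian group $\Hom(B,B)$, which can be
generated by $s^2$ elements. Take $r=s+s^2$.
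\end{proof}

\section{Proof of Theorem \ref{thm:sphere}}
\label{s:sphere}

\subsection{}
Let $m=2n$ and $X=T^m\times S^2$. To prove (1) we may assume, by Moser's
stability, that the area form $\sigma$ on $S^2$ is invariant under rotations. The
group $H_q$ acts effectively on $\PP(L_q\oplus\CC)$. Since $q$ is even, the tensor
product of $L_q\oplus\CC$ with a suitable line bundle has degree zero and hence is
trivial. So we get an effective action on $T^2\times S^2$ which translates the
base and rotates the fibers. It fixes the Euler class of the vertical tangent
bundle, which is a nonzero multiple of $[\sigma]$. Now (1) follows from
Proposition \ref{prop:transfer}.

For (2) we use two elementary remarks. First, suppose that $q=q'q''$ with
$q',q''$ coprime, and let $i$ be congruent to $1$ modulo $q'$ and to $0$ modulo
$q''$. Then $(u,j,l)\mapsto(u,q''j,il)$ identifies $H_{q'}$ with the preimage in
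$H_q$ of the $q'$-torsion of $\ZZ_q^2$. The copies of $H_{q'}$ and $H_{q''}$ in
$H_q$ obtained in this way commute. Second, $(u,j,l)\mapsto(u,bj,bl)$ embeds the
abelian group $S^1\times\ZZ_b^2$ in $H_{b^2}$.

Let $p$ be a prime. We call a finite $p$-group {\it standard} if it embeds in
$H_{p^a}\times T^{m-2}$ for some $a\geq 0$. The remarks have these consequences:
\begin{itemize}
\item[(a)] finite $p$-subgroups of $H_q\times T^{m-2}$ and of $T^{m+1}$ are
standard;
\item[(b)] a finite nilpotent group with standard Sylow subgroups embeds in
$H_q\times T^{m-2}$ for some even $q$.
\end{itemize}
In (b) one takes for $q$ the product of the relevant prime powers, doubled if it is
odd. The images of the Sylow subgroups then commute and have coprime orders.

\begin{prop}
\label{prop:p-groups}
Suppose that a finite $p$-group $P$ acts effectively on $X$, preserving the
orientation and trivially on $H^1(X;\ZZ)$. Then $P$ has a standard subgroup of
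index at most $2$. In particular, $P$ is standard if $p$ is odd.
\end{prop}

Let us deduce (2). Csik\'os, Pyber and Szab\'o \cite{CPS2} proved that any finite
group acting effectively on a compact manifold has a nilpotent subgroup whose
index is bounded in terms of the manifold. By Minkowski's bound on the finite
subgroups of $\GL(m,\ZZ)$, we may pass to a further subgroup of bounded index which
preserves the orientation and acts trivially on $H^1(X;\ZZ)$. Then we apply
Proposition \ref{prop:p-groups} to its Sylow subgroups and use (b). If $G$ is a
$p$-group with $p>m+1$ no subgroup needs to be taken, since $p$ is odd and
$\GL(m,\ZZ)$ has no element of order $p$.

\subsection{Two lemmas on actions covering translations}
The first lemma goes back to \cite{M1}.

\begin{lemma}
\label{lemma:rotation}
Suppose that a finite group $G$ acts on a closed connected manifold $M$, trivially
on $H^1(M;\RR)$. Any map $\phi_0$ from $M$ to a torus $T=\RR^m/\Lambda$ is
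homotopic to a map $\phi$ such that $\phi(g\cdot x)=\phi(x)+\tau(g)$ for a morphism
$\tau:G\to T$.
\end{lemma}
\begin{proof}
The average over $G$ of the closed $\RR^m$-valued form $d\phi_0$ equals
$d\phi_0+d\xi$ for some $\xi:M\to\RR^m$. Let $\phi=\phi_0+\xi$. Then
$\phi\circ g-\phi$ has zero derivative, so it is a constant $\tau(g)$, and $\tau$
is clearly a morphism.
\end{proof}

\begin{lemma}
\label{lemma:square-zero}
Let $L$ be a Hermitian line bundle over an $m$-dimensional torus $T$ such that
$c_1(L)^2=0$ in $H^4(T;\QQ)$. Any finite $p$-group $P$ acting effectively on $L$ by
unitary automorphisms that cover translations is standard.
\end{lemma}
\begin{proof}
By the normal form of integral alternating forms, $c_1(L)$ is a multiple of the
product of two elements of a basis of $H^1(T;\ZZ)$. So we may identify $T$ with
$T^2\times T^{m-2}$, and $L$ with either the trivial bundle or the pullback of some
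$L_q$. Let $\nabla$ be the trivial connection in the first case, and the pullback of
the connection of Lemma \ref{lemma:theta} in the second. Its curvature is
translation invariant, so its average $\nabla'$ over $P$ has the same curvature.
Hence $\nabla'-\nabla$ is a closed $1$-form. Conjugating the action and $\nabla'$
by a gauge transformation, we may assume that this form is translation invariant.
Then $P$ preserves $\nabla$. The group of unitary automorphisms of $(L,\nabla)$
covering translations is $T^{m+1}$ in the first case and $H_q\times T^{m-2}$ in the
second, so (a) applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:p-groups}}
Apply Lemma \ref{lemma:rotation} to the projection $X\to T^m$, obtaining $\phi$ and
$\tau$. If $\tau$ is injective then $P$ is standard by (a). Otherwise $\Ker\tau$
contains an element $z$ of order $p$ which is central in $P$.

\subsubsection{The fixed points of $z$}
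The space
$$\wt X=\{(x,t)\in X\times\RR^m\mid\phi(x)=t\bmod\ZZ^m\}$$
is the universal cover of $X$, so it is homotopy equivalent to $S^2$. The formula
$z\cdot(x,t)=(z\cdot x,t)$ defines an action of $\ZZ_p$ which commutes with the deck
group $\ZZ^m$, and $\wt X^z$ is the preimage of $X^z$. The group $H_2(\wt X;\ZZ)$
injects in $H_2(X;\ZZ)$, with image generated by the Poincar\'e dual of the product
of a basis of $H^1(X;\ZZ)$. So $z$ acts trivially on it.

We claim that $\wt X^z\neq\emptyset$. The Borel construction of $\wt X$ is an
orientable fibration over $B\ZZ_p$ with fiber a homotopy $2$-sphere, and its Euler
class lies in $H^3(B\ZZ_p;\ZZ)=0$. By the Gysin sequence it has cohomology in
arbitrarily high degrees. If the action were free, it would be homotopy equivalent
to the manifold $\wt X/\ZZ_p$, which is impossible.

By Smith theory $\wt X^z$ has the $\FF_p$-homology of $S^j$ for some $j\geq 0$. Let
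$\Lambda_0\subseteq\ZZ^m$ be a subgroup of finite index acting trivially on this
homology. The Cartan--Leray spectral sequence gives
$H_{m+j}(\wt X^z/\Lambda_0;\FF_p)\neq 0$. On the other hand $z$ preserves the
orientation, so all components of $X^z$ have dimension at most $m$. Hence $j=0$,
which means that $\wt X^z$ has two components, both $\FF_p$-acyclic.

Let $\wt F$ be one of them and let $\Lambda\subseteq\ZZ^m$ be its stabiliser, which
has index at most $2$. Then $F=\wt F/\Lambda$ is a component of $X^z$. Let
$T=\RR^m/\Lambda$. The map $F\to T$ induced by $(x,t)\mapsto t$ is an isomorphism in
$\FF_p$-homology. The integral homology groups are finitely generated, so it is also
an isomorphism in cohomology with coefficients in the localisation $\ZZ_{(p)}$, or
in $\QQ$. It follows that $F$ is orientable of dimension $m$, and that $\phi|_F$
induces an isomorphism in rational cohomology.

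Since $z$ is central and $X^z$ has at most two components, the stabiliser
$P'\subseteq P$ of $F$ has index at most $2$. It acts trivially on $H^*(F;\QQ)$, so
it preserves the orientations of $F$ and of its normal bundle $\nu$. Thus $\nu$ is a
Hermitian line bundle on which $P'$ acts effectively and unitarily.

\subsubsection{The Chern class of $\nu$}
We use rational coefficients, and we identify $H^*(T^m)$, by means of $\phi$, both
with a subring of $H^*(X)$ and with $H^*(F)$. Let $h\in H^2(X)$ be the pullback of a
generator of $H^2(S^2)$, and let $w=h|_F\in H^2(T^m)$. Since $h^2=0$, we have
$w^2=0$. Write the Poincar\'e dual of $F$ as $\delta h+v$, with $\delta\in\QQ$ and
$v\in H^2(T^m)$. The class $h-w$ restricts to zero on $F$, so
$$0=(h-w)(\delta h+v)=(v-\delta w)h-wv.$$
Hence $v=\delta w$, and $c_1(\nu)=(\delta h+v)|_F=2\delta w$. In particular
$c_1(\nu)^2=0$.

\subsubsection{Passing from $F$ to the torus}
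Apply Lemma \ref{lemma:rotation} to the map $F\to T$, obtaining $\psi:F\to T$ and
$\tau':P'\to T$. As above, the action of $Q=\Ker\tau'$ on $F$ lifts to $\wt F$ and
commutes with $\Lambda$. By Smith theory $\wt F^Q$ is $\FF_p$-acyclic, so
$H_m(F^Q;\FF_p)\neq 0$ and therefore $F^Q=F$. Thus $Q$ acts on the fibers of $\nu$
through a faithful character.

The equivariant map $\psi$ is an isomorphism in $\ZZ_{(p)}$-cohomology, hence also
in $P'$-equivariant $\ZZ_{(p)}$-cohomology. So for some integer $s$ prime to $p$ the
equivariant Chern class of $\nu^{\otimes s}$ lies in $\psi^*H^2_{P'}(T;\ZZ)$. The
equivariant Chern class is a bijection between isomorphism classes of equivariant
line bundles and integral equivariant cohomology classes of degree two (see
\cite{HY} and \cite[Appendix C]{GGK}). So there is a $P'$-equivariant Hermitian line
bundle $L\to T$ with $\psi^*L\simeq\nu^{\otimes s}$. The $p$-group $Q$ acts
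faithfully on the fibers of $L$, so $P'$ acts effectively on $L$. Finally
$c_1(L)^2=0$ rationally because $c_1(\nu)^2=0$. By Lemma \ref{lemma:square-zero},
$P'$ is standard. \qed

\section{Proof of Theorem \ref{thm:constant}}
\label{s:constant}

\subsection{The upper bound}
Let $X=T^2\times S^2$ and let $\Gamma\subset\Symp(X,\omega)$ be finite. We use the
following facts from \cite{M}.
\begin{itemize}
\item[(i)] After conjugation by a diffeomorphism, $\Gamma$ permutes the fibers of
$X\to T^2$ and preserves an almost complex structure for which they are complex. The
kernel $\Gamma_S$ of the action on the base acts effectively on each fiber, and
$\Gamma_B=\Gamma/\Gamma_S$ has an abelian subgroup of index at most $6$
(Proposition 2.2, Lemma 2.5 and the proof of Proposition 2.8).
\item[(ii)] For any nontrivial $\gamma\in\Gamma_S$, the set $X^\gamma$ is an almost
complex submanifold and an unramified double cover of $T^2$. If it is connected, its
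normal bundle has degree $0$. Otherwise the normal bundles of its two components have
opposite degrees, of absolute value at most $\lambda(\omega)$ (Proposition 2.9 and the
end of \S 2.1).
\item[(iii)] A finite group acting effectively on a complex line bundle $L\to T^2$,
preserving the orientation of $T^2$, has an abelian subgroup of index at most
$6\max\{1,|\deg L|\}$ (Proposition 2.10).
\end{itemize}
The action of $\Gamma_S$ on a fiber is conjugate to an action by rotations, so
$\Gamma_S$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$. If it is
trivial, (i) gives an abelian subgroup of index at most $6$.

Suppose that $\Gamma_S$ is $A_4$, $S_4$ or $A_5$. Its center is trivial, so
conjugation and projection embed $\Gamma$ in $\Aut(\Gamma_S)\times\Gamma_B$. In the
first two cases $\Aut(\Gamma_S)\simeq S_4$ has an abelian subgroup of index $6$, so
$\Gamma$ has one of index at most $36$. In the third case let $\gamma\in\Gamma_S$ have
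order $5$. It acts on the tangent lines to a fiber, at its two fixed points, by a pair
of eigenvalues $\{\zeta,\zeta^{-1}\}$. By continuity this pair does not depend on the
fiber, so it does not change if $\gamma$ is conjugated by an element of $\Gamma$. The
pair distinguishes the two conjugacy classes of elements of order $5$ in $A_5$, and
these classes are exchanged by all non-inner automorphisms. So $\Gamma$ embeds in
$A_5\times\Gamma_B$, and it has an abelian subgroup of index at most $12\cdot 6=72$.

Suppose that $\Gamma_S$ is nontrivial cyclic, or dihedral (including $\ZZ_2^2$). Let
$\gamma$ generate $\Gamma_S$ in the first case, and a cyclic subgroup of index $2$ in
the second. The normaliser $\Gamma'\subseteq\Gamma$ of $\la\gamma\ra$ contains
$\Gamma_S$. It equals $\Gamma$ unless $\Gamma_S\simeq\ZZ_2^2$, in which case its index
is at most $3$. If $X^\gamma$ is connected, or if some element of $\Gamma'$ exchanges
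its components, then all the degrees in (ii) vanish. Applying (iii) to the stabiliser
in $\Gamma'$ of a component, acting on the normal bundle, we find an abelian subgroup
of $\Gamma$ of index at most $3\cdot 2\cdot 6=36$. In the remaining case $\Gamma_S$ is
cyclic, because a dihedral group exchanges the two fixed points of $\gamma$ in each
fiber. So $\Gamma=\Gamma'$ preserves both components, and (ii) and (iii) give an
abelian subgroup of index at most $6\lambda(\omega)$.

\subsection{The lower bound}
If $\lambda(\omega)\geq 8$ then
$\Jor(\Symp(X,\omega))\geq 6\lambda(\omega)$ by \cite[Theorem 1.2]{M}. So it is enough
to prove that $\Jor(\Symp(X,\omega))\geq 72$ for all $\omega$. By \cite{LM} any
symplectic form on $X$ is diffeomorphic to a product form, so we may assume that
$\omega$ is the sum of a flat and a round area form.

Let $B\in\SL(2,\ZZ)$ have order $6$. Together with the translations of order $5$ it
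generates a group $\ZZ_5^2\rtimes\ZZ_6$ of symplectomorphisms of $T^2$. For
$1\leq j\leq 5$ we have $\det(B^j-1)\in\{1,3,4\}$, so $B^j$ fixes no nonzero element
of $\ZZ_5^2$. Hence an abelian subgroup of $\ZZ_5^2\rtimes\ZZ_6$ either lies in
$\ZZ_5^2$ or meets it trivially, and it has at most $25$ elements. Therefore the
subgroup $(\ZZ_5^2\rtimes\ZZ_6)\times A_5$ of $\Symp(X,\omega)$, which has order
$9000$, has no abelian subgroup with more than $125=9000/72$ elements. \qed

\section{Proof of Theorem \ref{thm:b1}}
\label{s:b1}

Let $b\geq 4$. Every finitely presented group is the fundamental group of a closed
symplectic $4$-manifold \cite{G}, so there is one, $W$, with $b_1(W)=b-4$. The second
statement follows from Theorem \ref{thm:main} with $n=2$ and $Y=S^2\times W$.

For the first statement we use \cite[Theorem 1.11]{M3}, which says the following. Let
$E$ be a complex vector bundle of rank $n$, with nonzero Euler number, over a closed
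connected almost complex $2n$-manifold $(X,J)$. Then any finite $p$-group of
automorphisms of $E$ whose action on $X$ preserves $J$ has an abelian subgroup with a
fixed point in $X$, of index bounded in terms of $H^*(X;\ZZ)$ and the Euler number.

Let $\dim X=2n$ and $b_1(X)\leq 1$. In what follows {\it bounded} means bounded in
terms of $X$. Since $X$ has a real class of degree two with nonzero $n$-th power, it
has an integral one, so we may fix a Hermitian line bundle $L\to X$ with
$c_1(L)^n\neq 0$. Let $G\subset\Symp(X,\omega)$ be finite. By \cite[Theorem 1.6]{M3}
and Minkowski's bound we may assume that $G$ is nilpotent of class at most two and acts
trivially on $H^*(X;\ZZ)$. It suffices to find in each Sylow subgroup an abelian
subgroup of index at most $C$, with $C$ bounded and independent of the prime: the
Sylow $p$-subgroups with $p>C$ will then be abelian. So we assume that $G$ is a
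$p$-group. Choose a $G$-invariant almost complex structure on $X$, and a unitary
connection $\nabla$ on $L$ with $G$-invariant curvature.

For $g\in G$ the bundle $g^*(L,\nabla)\otimes(L,\nabla)^{-1}$ is flat and
topologically trivial, so it defines an element of the torus
$H^1(X;\RR)/H^1(X;\ZZ)$. This gives a morphism from $G$ to that torus, because $G$ acts
trivially on $H^1$. Let $G_0$ be its kernel. Since $b_1(X)\leq 1$, the quotient
$G/G_0$ is cyclic.

The unitary lifts to $(L,\nabla)$ of the elements of $G_0$ form a central extension of
$G_0$ by $S^1$. Its class in $H^2(G_0;S^1)$ is killed by $|G_0|$, so it comes from an
extension by the group of $|G_0|$-th roots of unity. Thus a finite $p$-group of
automorphisms of $L$ surjects onto $G_0$. The theorem quoted above, applied to
$L^{\oplus n}$, gives an abelian subgroup $B_0\subseteq G_0$ of bounded index with
$X^{B_0}\neq\emptyset$. By Lemma \ref{lemma:generators} the number of subgroups of
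$G_0$ of that index is bounded. So the intersection $B$ of the $G$-conjugates of $B_0$
has bounded index in $G_0$. It is abelian and normal in $G$, and $X^B\neq\emptyset$.

The group $G$ permutes the components of $X^B$. By Smith theory their number is at most
$\dim H_*(X;\FF_p)$, which is bounded. The stabiliser of a component $F$ permutes, by
conjugation, the characters of $B$ that appear in $TX|_F$. There are at most $n$ of
them, and their kernels have trivial intersection, so an element fixing all of them
centralises $B$. Hence the centraliser $G_1$ of $B$ has bounded index in $G$. Take
$g\in G_1$ generating the cyclic group $G_1/(G_1\cap G_0)$. The subgroup generated by
$g$ and $B$ is abelian, and its index in $G$ is at most $[G:G_1][G_0:B]$. \qed

\end{document}
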